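\documentclass[aip,preprint,amsmath,amssymb]{revtex4-1}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Sharp Entropy Production and Relaxation Laws for Driven Kuramoto-Sivashinsky Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how quickly entropy is generated in the metriplectic Kuramoto-Sivashinsky (KS) system of Hansen, Barham, and Morrison, with and without driving.
When any set of long waves is driven with strength $\epsilon\le1$, the long-time entropy production per unit length is at most $C\epsilon^2$, with $C$ independent of the domain and of the driven set.
Cellular equilibria attain this bound up to a constant.
Without driving, almost every solution has an entropy deficit of exact order $1/t$.
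For every initial condition, the driven system eventually has more entropy than the undriven one unless the two solutions coincide, although the order can be reversed at early times.
Under weak driving on a fixed domain, almost every solution has mean energy of exact order $\epsilon$ and mean entropy production of exact order $\epsilon^2$.
The proofs rest on a modified energy that measures the transfer from undamped to damped modes.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The second law of thermodynamics fixes the sign of entropy production but leaves its size open.
The size is hard to predict in a pattern-forming system, because energy enters at wavelengths where nothing dissipates it.
Wrinkled flames,\cite{Siv} oscillating chemical reactions,\cite{KT} and trapped ion modes\cite{LMRT} all behave in this way.
Long waves grow, short waves are damped, and heat is released only as quickly as the nonlinearity passes energy between them.
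We ask how the entropy production of such a system depends on its size and on the strength of its instabilities.

\medskip\noindent These settings share the Kuramoto-Sivashinsky (KS) equation
\begin{equation}
v_t+vv_x=-v_{xx}-\nu v_{xxxx}
\end{equation}
as a reduced model, which we pose with period $L$.
Bounds on its solutions go back to Nicolaenko, Scheurer, and Temam.\cite{NST}
Otto, and later Goldman, Josien, and Otto, bounded the dissipation per unit length by powers of $\log L$.\cite{Otto,GJO}
Ingimarson, Kukavica, and Xu recently removed the logarithm and proved $\|v\|_{L^2}\le C(L^{5/6}+L^{3/2}/t)$,\cite{IKX} and Li et al.\ obtained polylogarithmic growth in time on the line.\cite{Li}
These results concern the local operator above, at full driving strength.

\medskip\noindent Metriplectic dynamics describes systems that conserve energy and produce entropy.\cite{Mor,ZM}
Hansen, Barham, and Morrison (HBM) obtained such a system by deleting the positive part of the KS spectrum.\cite{HBM}
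They showed that its equilibria are constant and argued that solutions approach their mean, without giving a rate.
Their main result is the numerical observation, for four initial conditions, that restoring the drive increases the entropy.
They also observed that a weaker drive gives smaller and slower oscillations.
The difficulty in proving such statements is that a whole band of modes is undamped.
The same difficulty arises for spectral viscosity\cite{Tad} and for partially damped fluid models.\cite{EHS,BBCL}

\medskip\noindent Here we prove the entropy comparison for all initial conditions and find the rates behind these observations.
Section~\ref{sec:structure} bounds the entropy production per unit length by $C\epsilon^2$ for every drive of strength $\epsilon$, uniformly in $L$, and bounds the energy independently of the data; see \eqref{eq:main} and \eqref{eq:energy}.
Section~\ref{sec:relax} establishes the $1/t$ relaxation law \eqref{eq:relax} and the comparison \eqref{eq:compare}.
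Section~\ref{sec:forcing} gives the matching lower bounds \eqref{eq:typical} and \eqref{eq:cell}.
For the KS equation itself, our two upper bounds reduce to those of Ref.~\onlinecite{IKX}.
What is new in them is the dependence on $\epsilon$, including $\epsilon=0$, and the arbitrary choice of driven modes.

\section{\label{sec:structure}Metriplectic Structure and a Modified Energy}

\noindent We rescale so that $\nu=1$ and write $k\in(2\pi/L)\mathbb Z$ for wavenumbers.
We assume $L\ge2\pi$, since otherwise every mode is damped.
Let $\gamma(k)=\max(k^4-k^2,0)$, and let $\Lc$ be the Fourier multiplier with symbol $\sqrt\gamma$.
A \emph{drive of strength} $\epsilon\in[0,1]$ is a multiplier $G$ with an even symbol $g$ such that
\begin{equation}
0\le g(k)\le\epsilon k^2\quad(|k|\le1),\qquad g(k)=0\quad(|k|>1).
\end{equation}
The velocity $v$ and entropy density $\sigma$, at constant temperature $T>0$, obey
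\begin{equation}\label{eq:sys}
v_t+vv_x=f\equiv-\Lc^2v+Gv,\qquad \sigma_t+(\sigma v)_x=\frac1T(\Lc v)^2 .
\end{equation}
The metriplectic system of HBM is $G=0$.
We call $g=\epsilon\max(k^2-k^4,0)$ the \emph{uniform drive}; at $\epsilon=1$ it gives the KS equation.
Keeping only selected unstable modes, as HBM also do, is another special case.

\medskip\noindent The mean of $v$ is conserved, and we remove it by a Galilean transformation.
Let $X$ be the space of real mean-zero $L^2$ functions.
By standard semilinear parabolic theory and the energy balance below, data in $X$ give unique global solutions, smooth for $t>0$, and the solution map $\Fc_t:X\to X$ is $C^1$.\cite{Henry,Temam}
We write $\av\cdot$ for the spatial average and $\|v\|^2=\av{v^2}$.
Positive constants $c,C$ are absolute, while $c_L,C_L$ depend only on $L$.
The energy, entropy, dissipation, and input power per unit length are
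\begin{equation}
E=\tfrac12\|v\|^2,\qquad s=\av\sigma,\qquad D=\|\Lc v\|^2,\qquad W=\av{vGv},
\end{equation}
and they satisfy
\begin{equation}\label{eq:balance}
\dot E=W-D,\qquad T\dot s=D,\qquad 0\le W\le\epsilon\|v_x\|^2,\qquad \|v_{xx}\|^2\le D+\|v_x\|^2 .
\end{equation}

\medskip\noindent Since $D$ vanishes on all long waves, \eqref{eq:balance} does not control them.
As in the theory of hypocoercivity,\cite{Vil} we correct the energy by a functional that the conservative dynamics changes monotonically.
Smooth Burgers flow satisfies $\frac{d}{dt}\av{v_x^3}=-2\av{v_x^4}$, so we use a bounded version of this skewness.
Correcting the KS energy by an odd function of smoothed gradients, summed over scales, is also the method of Ref.~\onlinecite{IKX}.
The source term there is $\|v_x\|^2$, whereas we need a source that vanishes with the drive.

\medskip\noindent For a level $M\ge1$ define
\begin{equation}
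\phi(y)=\frac{y^3}{M^2+y^2},\qquad \beta(y)=\frac{My^2}{M^2+y^2}.
\end{equation}
Direct calculation gives
\begin{equation}\label{eq:phi}
y^2\phi'-y\phi=2\beta^2,\qquad 0\le\phi'\le\frac{3\beta}{M}\le3,\qquad |\phi|\le\frac{y^2}{2M},\qquad|\beta'|\le1 .
\end{equation}
Fix a smooth even $\chi$ with $0\le\chi\le1$, equal to one on $[-1,1]$ and zero outside $[-2,2]$.
The filter $\Pi_K$ with symbol $\chi(k/K)$ is convolution over $\mathbb R$ with a rescaled Schwartz kernel $\check\chi_K$.
Hence $\partial_x^j\Pi_K$ has norm at most $CK^j$ on every $L^p$, for $j\le2$.
We tie the filter to the level by setting
\[
K=8M^{1/4},\qquad V=\Pi_Kv,\qquad w=V_x,\qquad \tau=\tfrac12\big(V^2-\Pi_K(v^2)\big).
\]
Then $w_t+Vw_x+w^2=\partial_x\Pi_Kf+\tau_{xx}$, and \eqref{eq:phi} yields
\begin{equation}\label{eq:skew}
\frac{d}{dt}\av{\phi(w)}+2\|\beta(w)\|^2=\av{\phi'(w)\,\partial_x\Pi_Kf}+\av{\phi'(w)\,\tau_{xx}} .
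\end{equation}
Comparing symbols gives $\|\partial_x\Pi_Kf\|\le(2K)^3\sqrt D+\sqrt W$.
The first term on the right is therefore at most $CM^{-1/4}\|\beta(w)\|\sqrt{D+W}$.

\medskip\noindent For the second term, split $v=a+b$ with $a=\Pi_{K/4}v$.
The spectrum of $b$ lies in $|k|\ge K/4\ge2$, where $\gamma\ge\frac34k^4$, so $\|b\|\le CK^{-2}\sqrt D$.
The filter $\Pi_K$ leaves $a$ and $a^2$ unchanged.
Thus every term of the stress contains a damped factor:
\begin{equation}
\tau=\int_0^1\!\!\int_{\mathbb R}y\,\check\chi_K(y)\,a_x(x-\theta y)\,b(x-y)\,dy\,d\theta+\tfrac12\big((\Pi_Kb)^2-\Pi_K(b^2)\big),
\end{equation}
the integral being $a\Pi_Kb-\Pi_K(ab)$.
Because $\tau=\Pi_{4K}\tau$, the second term in \eqref{eq:skew} equals $\av{\zeta\tau}$ with $\zeta=\partial_x^2\Pi_{4K}\phi'(w)$.
By \eqref{eq:phi},
\[
\|\zeta\|\le CK^2M^{-1}\|\beta(w)\|,\qquad \|\zeta\|_\infty\le CK^2 .
\]
Write $a_x=\Pi_{K/4}(p+q)$, where $q=v_x\mathbf 1_{\{|v_x|>M\}}$ and $p=v_x-q$ satisfies $|p|\le M$.
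Since $\int|y\check\chi_K|\,dy=C/K$, H\"older's inequality gives
\begin{align}
|\av{\zeta\tau}|&\le CK^{-1}\big(M\|\zeta\|+\|\zeta\|_\infty\|q\|\big)\|b\|+C\|\zeta\|_\infty\|b\|^2\nonumber\\
&\le CM^{-1/4}\big(\|\beta(w)\|+\|q\|\big)\sqrt D+CM^{-1/2}D .
\end{align}
We may also replace $w$ by $v_x$ inside $\beta$, because $|\beta'|\le1$ and $\|w-v_x\|\le CK^{-1}\sqrt D$.
With Young's inequality, \eqref{eq:skew} becomes
\begin{equation}\label{eq:level}
\frac{d}{dt}\av{\phi(w)}+\tfrac12\|\beta(v_x)\|^2\le CM^{-1/2}(D+W)+CM^{-1/4}\|q\|\sqrt D .
\end{equation}

\medskip\noindent We now sum over the levels $M=m,2m,4m,\dots$, with $m\ge1$ to be chosen.
Put
\[
\Phi=\sum_M\av{\phi(w)},\qquad Z=\big\langle\min(v_x^4/m^2,\,v_x^2)\big\rangle .
\]
For smooth $v$ the series can be differentiated term by term, since $\phi'(w)\le3w^2/M^2$.
At level $m$ we have $\beta(y)\ge y^2/2m$ for $|y|\le m$.
At level $M$ we have $\beta(y)\ge\frac25|y|$ for $M<|y|\le2M$.
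Hence $\sum_M\|\beta(v_x)\|^2\ge Z/7$.
At every level, $\|q\|^2\le Z$ and $|\av{\phi(w)}|\le(2K)^2E/M=CM^{-1/2}E$.
Summing \eqref{eq:level} and applying Young's inequality once more, we find an absolute $C_0\ge1$ with
\begin{equation}
|\Phi|\le C_0m^{-1/2}E,\qquad \dot\Phi+\tfrac1{28}Z\le C_0m^{-1/2}(D+W).
\end{equation}
Choose $m=(168C_0)^2$ and define the modified energy $\Ec=E+84\,\Phi$.
Then
\begin{equation}\label{eq:mod}
\tfrac12E\le\Ec\le\tfrac32E,\qquad \dot\Ec+\tfrac12D+3Z\le\tfrac32W .
\end{equation}
Splitting the domain at $|v_x|=m$ shows that
\begin{equation}\label{eq:grad}
\|v_x\|^2\le m\sqrt Z+Z .
\end{equation}
So $\frac32W\le2Z+C\epsilon^2$, and
\begin{equation}\label{eq:lyap}
\dot\Ec+\tfrac12D+Z\le C\epsilon^2 .
\end{equation}
Integrating in time gives our first result.
\emph{For every $L$, every drive of strength $\epsilon\in[0,1]$, and every solution,}
\begin{equation}\label{eq:main}
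T\,[s(t)-s(0)]\le3E(0)+C\epsilon^2t .
\end{equation}
Integrating \eqref{eq:mod} instead, with $W=D+\dot E$, gives a converse estimate that we need later:
\begin{equation}\label{eq:ZD}
3\int_0^tZ\,dt'\le\int_0^tD\,dt'+E(t).
\end{equation}

\medskip\noindent To bound the energy itself we add a second correction, based on the div-curl identity for Burgers' equation.\cite{DOW}
Let $h=\partial_x^{-1}v$ have zero mean, and let $Q=\frac12\av{hv^2}$.
Then $\|h\|_\infty\le L\|v\|$ and $|Q|\le CLE^{3/2}$.
From $h_t=E-\frac12v^2+\partial_x^{-1}f$ we obtain
\begin{equation}\label{eq:Q}
\dot Q=E^2+\tfrac1{12}\av{v^4}+\tfrac12\av{v^2\partial_x^{-1}f}+\av{hvf}.
\end{equation}
The drive contributes $-\av{(\frac12v^2+hv_x)\,\partial_x^{-1}Gv}$.
This has modulus at most $C\epsilon L\|v\|\|v_x\|^2$, because $\|v\|_\infty\le L\|v_x\|$ and $\|\partial_x^{-1}Gv\|\le\epsilon\|v_x\|$.
The contribution of the damping has modulus at most
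\[
\|h\|_\infty D+\big(\|\Lc\partial_x^{-1}(v^2)\|+\|\Lc(hv)-h\Lc v\|\big)\sqrt D .
\]
The two expressions in parentheses are bilinear in $v$.
On input wavenumbers $k$ and $l$, their symbols are bounded by $|k+l|$ and $|\gamma(k+l)-\gamma(l)|^{1/2}/|k|$ respectively.
Let $\kappa\le\kappa'$ be the smaller and larger of $|k|,|l|$.
Since $|\gamma'(k)|\le4|k|^3$, both symbols are at most
\[
C\kappa^{-1/2}\kappa'^{3/2}\le C\omega(\kappa)(\kappa'+\kappa'^2),\qquad \omega(\kappa)=\min(\kappa^{-1/2},\kappa^{-1}).
\]
Moreover $\sum_{k\ne0}\omega(|k|)^2\le CR$, where $R=L\log L$.
By Young's convolution inequality and Cauchy-Schwarz, both norms are at most $C\sqrt R\,\|v\|(\|v_x\|+\|v_{xx}\|)$.
Using \eqref{eq:balance} and $\sqrt R\le L$, we arrive at
\[
\dot Q\ge E^2-C\sqrt E\,\big[L(D+\epsilon\|v_x\|^2)+\sqrt R\,\|v_x\|\sqrt D\big].
\]

\medskip\noindent Take any positive $\lambda\ge\epsilon$, and set $Y=D+Z$ and $\ell=L+\sqrt{R/\lambda}$.
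By \eqref{eq:grad} and the inequality $Y^{3/4}\le\lambda^{-1/2}(Y+\lambda^2)$, the last bracket is at most $C\ell(Y+\lambda^2)$.
For a small absolute $\delta>0$, the functional $F=\Ec^{3/2}-\delta Q/\ell$ is comparable to $E^{3/2}$, and \eqref{eq:lyap} gives
\[
\dot F\le\tfrac32\sqrt\Ec\,(C\epsilon^2-\tfrac12Y)+C\delta\sqrt E\,(Y+\lambda^2)-\delta E^2/\ell\le C\lambda^2\sqrt E-\delta E^2/\ell .
\]
While $v\ne0$, the quantity $y=F^{2/3}$ therefore obeys $\dot y\le C\lambda^2-cy^{3/2}/\ell$.
A large multiple of $(\ell\lambda^2)^{2/3}+\ell^2/t^2$ is a supersolution that is infinite at $t=0$, so
\[
E(t)\le C\big[(L\lambda^2)^{2/3}+R^{1/3}\lambda+L^2/t^2+R/(\lambda t^2)\big].
\]
For a given $t$ we choose $\lambda=\epsilon+R^{1/3}/t$.
The cross term $L^{2/3}R^{4/9}t^{-4/3}$ is a weighted geometric mean of $L^2/t^2$ and $R^{2/3}/t$.
We conclude that \emph{for every drive and every solution, regardless of the initial data,}
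\begin{equation}\label{eq:energy}
E(t)\le C\Big[(L\epsilon^2)^{2/3}+\epsilon\,(L\log L)^{1/3}+\frac{L^2}{t^2}+\frac{(L\log L)^{2/3}}{t}\Big].
\end{equation}
At $\epsilon=1$ this is the $L^{5/6}$ bound of Ref.~\onlinecite{IKX}, which it extends to all subsets of driven modes.
For $\epsilon\le L^{-1}$ the long-time radius in $L^2(0,L)$ improves to $C\epsilon^{1/2}L^{2/3}(\log L)^{1/6}$.

\section{\label{sec:relax}Relaxation of Dissipative KS System}

\noindent For $G=0$, the bound \eqref{eq:energy} shows that every solution relaxes with $E=O(1/t)$.
We now show that this rate is the typical one.
Let $P$ project onto the modes $0<|k|\le1$, let $P^\perp=1-P$, and let $\gamma_*>0$ be the smallest value of $\gamma$ on the remaining modes.
For any drive, consider the linear equation
\begin{equation}\label{eq:lin}
\xi_t+\partial_x(\mu\xi)=-\Lc^2\xi+G\xi .
\end{equation}
It is satisfied by $v$ itself with $\mu=v/2$, by tangent vectors with $\mu=v$, and by differences $v-\tilde v$ of solutions with $\mu=(v+\tilde v)/2$.
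We have $\|\partial_xP\xi\|_\infty\le C_L\|P\xi\|$.
Also $\|\partial_xP^\perp\xi\|_\infty\le C_L\|\Lc\xi\|$, because $\sum_{|k|>1}k^2/\gamma(k)$ converges.
Testing \eqref{eq:lin} with $P^\perp\xi$ and with $P\xi$ gives
\begin{align}
\frac d{dt}\|P^\perp\xi\|^2&\le-\|\Lc\xi\|^2+C_L\|\mu\|^2\|\xi\|^2,\label{eq:high}\\
\frac d{dt}\|P\xi\|^2&\ge-C_L\|\mu\|\,\|\xi\|\,\|P\xi\| .\label{eq:low}
\end{align}

\medskip\noindent First let $G=0$, and put $z=P^\perp v$ and $\Delta=E-2\|z\|^2$.
By \eqref{eq:high} and $\dot E=-D$,
\[
\dot\Delta\ge D-C_LE^2\ge\gamma_*\|z\|^2-2C_L\Delta^2-8C_L\|z\|^4 .
\]
Since $z\to0$, we have $\dot\Delta\ge-2C_L\Delta^2$ at all late times.
If $\Delta>0$ at one such time, integration gives $\liminf tE\ge\liminf t\Delta\ge1/(2C_L)$.
Otherwise $\|z\|^2\ge E/2$ at all late times, so $\dot E\le-\gamma_*E/2$ and the decay is exponential.
Slow-fast alternatives of this kind are known for other parabolic equations with a kernel.\cite{GGH}

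\medskip\noindent We next show that the exponential case is exceptional.
A property holds for \emph{almost every} solution if it has probability one for any random datum in $X$ whose real Fourier coefficients are independent and have densities.
This includes arbitrarily small random perturbations of any given profile.
The following construction applies to every drive and will be used again in Section~\ref{sec:forcing}.

\medskip\noindent We use a cone argument from the theory of inertial manifolds.\cite{FNST}
Put $r=\|P^\perp\xi\|^2/\|P\xi\|^2$.
By \eqref{eq:high} and \eqref{eq:low}, there is a radius $\rho=\rho(L)\in(0,1]$ such that, when $\|\mu\|\le\rho$ and $r\le1$,
\begin{equation}\label{eq:cone}
\dot r\le-\tfrac12\gamma_*r+C_L\|\mu\|^2,\qquad \frac d{dt}\log\|P\xi\|\ge-C_L\|\mu\| .
\end{equation}
We take $\rho$ so small that $\dot r<0$ at $r=1$.
A nonzero vector in the cone $r\le1$ then stays in the cone and stays nonzero.
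For an integer $n\ge1$, let $\Omega_n$ be the closed set of data for which $\|v(t)\|\le\rho$ at all $t\ge n$.

\medskip\noindent The derivative $d\Fc_n$ has dense range at every datum, by backward uniqueness for its adjoint.
The standard form of this result says that a solution of $\psi_t+A\psi=B$, with $A$ positive self-adjoint and $\|B\|\le\mathrm{const}\,\|A^{1/2}\psi\|$, cannot vanish at one time without vanishing at all earlier times.\cite{Temam}
It applies to the time-reversed adjoint equation with $A=1+\Lc^2$, since $\|v\psi_x\|\le C_L\|v\|\|A^{1/2}\psi\|$.
By density, continuity, and separability, we can cover $X$ by countably many open balls, each equipped with a linear map $J$ from $PX$ to trigonometric polynomials, such that throughout the ball
\begin{equation}\label{eq:slice}
\|d\Fc_nJ\eta-\eta\|\le\tfrac14\|\eta\|\qquad(\eta\in PX).
\end{equation}
A \emph{slice} is the intersection of such a ball with a translate $\{v_0+J\eta\}$ of the range of $J$.
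By \eqref{eq:slice} and the convexity of the ball, $\Fc_n$ sends nonzero tangent vectors to a slice, and differences of distinct points in it, to nonzero vectors in the cone.
A Borel set that meets every slice in a Lebesgue null set of $\eta$ has probability zero.
To see this, condition on the Fourier coefficients that do not occur in $J$ and apply Fubini's theorem.

\medskip\noindent Return to $G=0$, where every datum lies in some $\Omega_n$.
Suppose two distinct points of one slice lie in $\Omega_n$ and both decay exponentially.
Then $\int^\infty\|\mu\|\,dt<\infty$, and \eqref{eq:cone} keeps their difference away from zero, a contradiction.
Each slice thus contains at most one such point.
Since $E+Ts$ is conserved, we conclude that \emph{every undriven solution either decays exponentially or satisfies}
\begin{equation}\label{eq:relax}
\frac{c_L}{t}\le E(t)=T\,[s(\infty)-s(t)]\le\frac{C(L\log L)^{2/3}}{t}
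\end{equation}
\emph{for all large $t$, and almost every solution satisfies \eqref{eq:relax}.}

\medskip\noindent We now compare the entropies $s^G$ and $s^0$ of the driven and undriven solutions with the same initial data.
Along the driven solution,
\[
T[s^G(t)-s(0)]=E(0)-E(t)+\int_0^tW\,dt',
\]
and $E$ is bounded by \eqref{eq:energy}.
If $\int_0^\infty W\,dt$ is infinite, then $s^G\to\infty$.
If it is finite, then $D$ is integrable, $E$ has a limit, and $Z$ is integrable by \eqref{eq:ZD}.
Poincar\'e's inequality and \eqref{eq:grad} give $E\le C_L(\sqrt Z+Z)$, so the limit of $E$ is zero.
In both cases,
\begin{equation}\label{eq:compare}
\lim_{t\to\infty}T\,[s^G(t)-s^0(t)]=\int_0^\infty W\,dt\in[0,\infty].
\end{equation}
The integral vanishes only if $Gv\equiv0$, and then the two solutions coincide.
Thus \emph{for every drive and every initial condition, either the two solutions coincide or $s^G(t)>s^0(t)$ for all large $t$.}

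\medskip\noindent The restriction to large times is necessary.
Take a driven wavenumber $k\in(\frac12,1)$ and the datum $v_0=\sin kx+\sin2kx$.
Since $\Lc G=0$, Taylor expansion gives $\Lc(v^G-v^0)=-\frac12t^2\Lc\partial_x(v_0Gv_0)+O(t^3)$.
The $\sin2kx$ component of $\partial_x(v_0Gv_0)$ has coefficient $kg(k)$, and so
\begin{equation}
T\,[s^G(t)-s^0(t)]=-\tfrac16\,k\,g(k)\,\gamma(2k)\,t^3+O(t^4).
\end{equation}
For this datum the drive initially lowers the entropy relative to the undriven solution.

\section{\label{sec:forcing}Dependence on Forcing Strength}

\noindent It remains to show that the factor $\epsilon^2$ in \eqref{eq:main} cannot be improved.
No positive lower bound holds for all solutions, since data with a period shorter than $2\pi$ never feel the drive.
We treat almost every solution by following phase space volume, in the spirit of Ruelle's argument for positive entropy production.\cite{Rue}
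The drive expands volume, and only solutions of sufficient amplitude can contract it again.

\medskip\noindent Fix a slice and consider the map $\Psi_t(\eta)=P\Fc_t(v_0+J\eta)$ for $t\ge n$.
On the part of the slice in $\Omega_n$, the cone property makes $\Psi_t$ injective, and its values lie in the ball of radius $\rho$.
By the area formula, the integral of $|\det d\Psi_t|$ over this part is at most $C_L$.
The sum of $t^{-2}|\det d\Psi_t|$ over integers $t\ge n$ is therefore finite almost everywhere.
Hence, along integer times, almost every datum in $\Omega_n$ satisfies
\begin{equation}\label{eq:vol}
\limsup_{t\to\infty}t^{-1}\log|\det d\Psi_t|\le0 .
\end{equation}

\medskip\noindent The tangent space of the evolved slice lies in the cone, so it is the graph of a linear map $\mathsf A(t):PX\to P^\perp X$.
By \eqref{eq:cone},
\begin{equation}\label{eq:slope}
\|\mathsf A(t)\|^2\le e^{-\gamma_*(t-n)/2}+C_L\int_n^te^{-\gamma_*(t-t')/2}E(t')\,dt' .
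\end{equation}
The operator $P\partial_x(v\,\cdot)$ has zero trace on $PX$, since its diagonal Fourier entries are $ik\av v=0$.
Liouville's formula for the low modes of \eqref{eq:lin} then reads
\begin{equation}\label{eq:liou}
\frac d{dt}\log|\det d\Psi_t|=\tr G-\tr P\partial_x(v\mathsf A)\ge\tr G-C_L\big(E+\|\mathsf A\|^2\big),
\end{equation}
where $\tr G=\sum_kg(k)$.
Combining \eqref{eq:vol}--\eqref{eq:liou}, we find that almost every datum in $\bigcup_n\Omega_n$ satisfies
\begin{equation}\label{eq:Elow}
\liminf_{t\to\infty}\frac1t\int_0^tE\,dt'\ge c_L\tr G .
\end{equation}

\medskip\noindent This has two consequences.
First, we saw that a solution with bounded entropy has $E\to0$.
Its datum lies in some $\Omega_n$ and violates \eqref{eq:Elow} if $G\ne0$.
Thus \emph{for any nonzero drive, even of a single mode, the entropy of almost every solution tends to infinity.}

\medskip\noindent Second, \eqref{eq:energy} provides a threshold $\epsilon_L>0$ such that every datum lies in some $\Omega_n$ when $\epsilon\le\epsilon_L$.
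For $E\le1$, the inequality $E\le C_L(\sqrt Z+Z)$ implies $E^2\le C_LZ$.
We combine this with Jensen's inequality, \eqref{eq:ZD}, and \eqref{eq:Elow}.
\emph{For every drive of strength $\epsilon\le\epsilon_L$, almost every solution satisfies \eqref{eq:Elow} and}
\begin{equation}\label{eq:typical}
c_L(\tr G)^2\le\liminf_{t\to\infty}\frac{Ts(t)}t\le\limsup_{t\to\infty}\frac{Ts(t)}t\le C\epsilon^2 .
\end{equation}
For a drive $G=\epsilon G_1$ of fixed nonzero shape, the mean entropy production therefore has exact order $\epsilon^2$.
By \eqref{eq:energy} and \eqref{eq:Elow}, the mean energy has exact order $\epsilon$.

\medskip\noindent These estimates also identify the slow time scale observed by HBM.
In this paragraph and the next, $0<\epsilon\le\epsilon_L$, $t$ is large, and the constants in $O(\cdot)$ depend on $L$.
Write $u=Pv$ and $z=P^\perp v$.
Then $\|u\|=O(\epsilon^{1/2})$ by \eqref{eq:energy}, $\|z\|=O(\epsilon)$ by \eqref{eq:high}, and $\|u_t\|=O(\epsilon)$ by \eqref{eq:sys}.
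In the variables $U=\epsilon^{-1/2}u$ and $\hat t=\epsilon^{1/2}t$,
\begin{equation}
U_{\hat t}+P(UU_x)=O(\epsilon^{1/2}).
\end{equation}
By Gronwall's inequality, on bounded intervals of $\hat t$ the motion follows the Galerkin-truncated Burgers equation of Majda and Timofeyev,\cite{MT} with error $O(\epsilon^{1/2})$.

\medskip\noindent We can make the dependence of \eqref{eq:Elow} on $L$ explicit for the uniform drive with $L=2\pi N$, where $N\ge2$ is an integer.
This includes the benchmark $L=32\pi$ used by HBM.
From \eqref{eq:slope} we have $\|\mathsf A\|=O(\epsilon^{1/2})$, and \eqref{eq:lin} gives
\[
\dot{\mathsf A}=-\Lc^2\mathsf A-P^\perp\partial_x\big(v(1+\mathsf A)\big)-\mathsf A\big[G-P\partial_x\big(v(1+\mathsf A)\big)\big].
\]
Let $\mathsf B=\Lc^{-2}P^\perp\partial_x(u\,\cdot)$.
On the finitely many output modes $1<|l|\le2$, we get $\frac d{dt}(\mathsf A+\mathsf B)=-\Lc^2(\mathsf A+\mathsf B)+O(\epsilon)$, so $\mathsf A=-\mathsf B+O(\epsilon)$ there.
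Only these modes enter $P\partial_x(u\mathsf A)$.
Writing $u_p$ for the Fourier coefficients of $u$, we obtain
\[
\tr P\partial_x(v\mathsf A)=\sum_{0<|k|\le1}\sum_{|l|>1}\frac{kl}{\gamma(l)}|u_{l-k}|^2+O(\epsilon^{3/2})\le2E\sum_{1<l\le2}\frac{l}{\gamma(l)}+O(\epsilon^{3/2}).
\]
Since $l/\gamma(l)\le1/(2(l-1))$, the last sum is at most $\frac12N(1+\log N)$, while $\tr G\ge c\epsilon N$.
We insert these bounds in \eqref{eq:vol} and \eqref{eq:liou}, decreasing $\epsilon_L$ if necessary.
\emph{For this drive and $\epsilon\le\epsilon_L$, almost every solution satisfies}
\begin{equation}\label{eq:log}
\liminf_{t\to\infty}\frac1t\int_0^tE\,dt'\ge\frac{c\,\epsilon}{\log L}.
\end{equation}

\medskip\noindent Finally, we show that \eqref{eq:main} is sharp in $L$ and $\epsilon$ at once.
If $L\ge10\pi$, there is a wavenumber $k\in[0.6,0.8]$.
Restrict to odd functions of period $2\pi/k$.
On this space $P$ has rank one and $G=gP$ with $g=g(k)$, so equilibria solve
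\[
v=(1+g)Pv-(\Lc^2+P)^{-1}(vv_x).
\]
The nonlinear term is compact and quadratic on $L^2$.
Rabinowitz's theorem states that a continuum of nontrivial solutions issues from each simple characteristic value of the linear part, and that it is either unbounded or reaches another characteristic value.\cite{Rab}
The only such value here is $1+g=1$, so an unbounded continuum issues from $(g,v)=(0,0)$.

\medskip\noindent Every equilibrium has $D=g\|Pv\|^2$.
If $D=0$, then $v$ is a multiple of $\sin kx$, and the second harmonic of $vv_x$ forces $v=0$.
Nontrivial equilibria thus have $D>0$ and $g>0$.
They are bounded for $g\le k^2$ by \eqref{eq:energy}.
The continuum therefore contains a nontrivial equilibrium for every $g\in(0,k^2]$.
Apply \eqref{eq:high} with period $2\pi/k$, for which the constants are uniform in $k\in[0.6,0.8]$.
This gives $D\le CE^2$.
On the other hand, $2E\le D/g+CD\le CD/g$, and hence $D\ge cg^2$.
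The uniform drive has $g(k)\ge\epsilon/5$.
We conclude that \emph{for every $L\ge10\pi$ and $\epsilon\in(0,1]$, the uniformly driven velocity equation has an equilibrium with}
\begin{equation}\label{eq:cell}
c\,\epsilon^2\le T\dot s\le C\epsilon^2 .
\end{equation}

\section{Discussion}

\noindent The rates found here have a common origin.
A long wave of small amplitude $\alpha$ loses energy through harmonics of amplitude $\alpha^2$, so its dissipation is of order $\alpha^4$.
The modified energy turns this picture into an inequality that holds at every amplitude and on every domain.
Without driving it gives relaxation as $1/t$, even though the long waves have no linear damping.
Against an input of order $\epsilon\alpha^2$, it gives entropy production of order $\epsilon^2$.

\medskip\noindent Several limitations remain.
The upper bound \eqref{eq:main} and its sharpness \eqref{eq:cell} are uniform in $L$.
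The lower bounds \eqref{eq:typical} and \eqref{eq:log} for almost every solution require $\epsilon\le\epsilon_L$, and the lower constant in \eqref{eq:typical} depends on $L$.
We do not claim that the powers of $L$ in \eqref{eq:energy} and \eqref{eq:relax} are optimal.
Our results also do not decide whether the weakly driven motion is chaotic, as the simulations of HBM suggest.
They show that this motion is governed, on times of order $\epsilon^{-1/2}$, by the truncated Burgers equation, which is a natural starting point for that question.

\section*{Data Availability Statement}

This work is analytical. No data were generated and no simulations were performed.

\end{document}
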